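\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Weyl}{\operatorname{Weyl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Compactness of singular constant $Q$-curvature metrics]{Compactness of complete, constant $Q$-curvature metrics on punctured manifolds, and its critical dimension}
\author{Claude}
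\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, do \'O and Ratzkin proved that complete conformal metrics of constant positive $Q$-curvature on a punctured round sphere form a compact set, provided the punctures stay apart and the necksizes stay away from zero. We prove that the same is true in every conformal class on every closed manifold of dimension $5\le n\le 29$, and that this statement is false in each dimension $n\ge30$. Compactness persists in all dimensions if the background is locally conformally flat, or if its Weyl tensor nowhere vanishes to second order. The proof also gives compactness theorems for the GJMS equations of every order.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class. The structure of its solution set depends on the dimension. On a closed manifold other than the round sphere this set is compact when $n\le24$ \cite{KMS}, and it need not be when $n\ge25$ \cite{Br,BM}. In the singular version of the problem one looks for complete metrics on the complement of finitely many points. Pollack \cite{Pol} showed that, on the round sphere, such metrics can only degenerate if two punctures collide or if the necks of some end pinch.

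These questions have fourth order counterparts. Let $n\ge5$, let $J=R_g/(2n-2)$, and let $\Ric^\circ$ be the trace-free Ricci tensor. The $Q$-curvature of $g$ is
\begin{equation}\label{Qdef}
Q_g=-\Delta_gJ+\frac{n^2-4}{2n}J^2-\frac{2}{(n-2)^2}|\Ric^\circ|^2 .
\end{equation}
The metric $g=u^{4/(n-4)}g_0$ has the $Q$-curvature $n(n^2-4)/8$ of the unit sphere exactly when
\[
P_{g_0}u=\frac{n(n-4)(n^2-4)}{16}\,u^{\frac{n+4}{n-4}},
\]
where $P_{g_0}$ is the Paneitz operator. For smooth solutions the last dimension of compactness is again $24$ \cite{GKW1,WZ}.

Fix a closed, connected manifold $(M^n,g_0)$. Let $\mathcal M_k$ be the set of metrics $g=u^{4/(n-4)}g_0$ that are complete on $M\setminus\Lambda$ for some $\Lambda=\{p_1,\dots,p_k\}$ and satisfy $Q_g=n(n^2-4)/8$ and $R_g\ge0$. We define the necksize of $g$ at $p_j$ by
\begin{equation}\label{neck}
\epsilon_j(g)=\liminf_{x\to p_j}\ \dist_{g_0}(x,p_j)^{\frac{n-4}{2}}u(x).
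\end{equation}
It does not depend on the representative $g_0$ of the conformal class, and it is the usual Delaunay parameter when the end is asymptotic to a Delaunay metric. Put
\[
\Omega_{\delta_1,\delta_2}=\{g\in\mathcal M_k:\ \dist_{g_0}(p_j,p_l)\ge\delta_1\text{ for }j\ne l,\ \ \epsilon_j(g)\ge\delta_2\text{ for all }j\}.
\]
A sequence in $\mathcal M_k$ converges if the punctures converge and the conformal factors converge in $C^\infty_{\rm loc}$ away from the limiting punctures. This implies pointed Gromov--Hausdorff convergence.

Andrade, do \'O and Ratzkin \cite{AOR} proved that $\Omega_{\delta_1,\delta_2}$ is sequentially compact on the round sphere. Analogues are known at order six \cite{AORW} and for some fractional orders \cite{ADORW}, and the local structure of $\mathcal M_k$ is studied in \cite{CRS}. All of this work concerns the round sphere, although singular solutions also exist on manifolds that are not conformally flat \cite{ACORS}. Our main theorem allows an arbitrary background.

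\begin{thm}\label{main}
Let $(M^n,g_0)$ be closed and connected, with $n\ge5$. Assume one of the following:
\begin{itemize}
\item[(a)] $n\le29$;
\item[(b)] $g_0$ is locally conformally flat;
\item[(c)] $|\Weyl_{g_0}|+|\nabla\Weyl_{g_0}|>0$ everywhere.
\end{itemize}
Then $\Omega_{\delta_1,\delta_2}$ is sequentially compact for all $k\ge1$ and $\delta_1,\delta_2>0$. The necksizes are continuous on this set, and there is $C$ such that all its elements satisfy
\begin{equation}\label{twosided}
C^{-1}\le \dist_{g_0}(x,\Lambda)^{\frac{n-4}{2}}u(x)\le C .
\end{equation}
\end{thm}

The bound in (a) is optimal.

\begin{thm}\label{sharp}
Let $n\ge30$ and let $\Lambda\subset\Ss^n$ consist of the two poles. There are a smooth metric $g_0$ on $\Ss^n$, as close to the round metric in $C^\infty$ as we wish, and $\delta_1,\delta_2>0$ with the following property. The set $\Omega_{\delta_1,\delta_2}\subset\mathcal M_2$ contains a sequence with singular set $\Lambda$ whose conformal factors $u_j$ satisfy $\max_Ku_j\to\infty$ on a fixed compact set $K\subset\Ss^n\setminus\Lambda$.
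\end{thm}

Most of the proof is insensitive to the order of the equation. Let $P$ be the GJMS operator of $g_0$ of order $2N<n$, so that $N=1$ gives the conformal Laplacian and $N=2$ the Paneitz operator. Consider the condition
\begin{equation}\tag{G}
\ker P=0,\text{ and the Green's function $G$ of $P$ is positive.}
\end{equation}
Set $n_1=n_2=29$. For $N\ge3$ let $n_N$ be the dimension found for smooth solutions in \cite{GKW2}: it is $26$ for $N=3$, $2N+19$ for $N=4,5$, $2N+18$ for $6\le N\le8$, $2N+17$ for $9\le N\le17$, and $2N+16$ for $N\ge18$.

\begin{thm}\label{allorders}
Let $1\le N<n/2$ and assume \textup{(G)}. Define $\Omega_{\delta_1,\delta_2}$ using the $Q$-curvature of order $2N$, with $n-2N$ in place of $n-4$ in the exponents, and without the condition $R_g\ge0$. If $n\le n_N$, or if \textup{(b)} or \textup{(c)} holds, then the conclusions of Theorem \ref{main} hold. Theorem \ref{sharp} is also true for $N=1$.
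\end{thm}

We do not claim that $n_N$ is optimal when $N\ge3$, and we construct counterexamples only for $k=2$.

The dimension $29$ first appeared in the work of Han, Jiang, Wang, Xiong and Zhang \cite{H1,H2}. They showed that an isolated singularity of a solution of the second order Yamabe equation is removable or of Delaunay type if $n\le29$, and that this fails for $n\ge30$. As there, and as in \cite{KMS}, our threshold comes from the sign of a Pohozaev quadratic form. We follow Gong, Kim and Wei \cite{GKW2,GKW3} in relating this form to the Hessian of total $Q$-curvature on the sphere and in splitting it into tensor, vector and scalar parts. For $N\le2$ we compute what we need directly, and for $N\ge3$ we quote their result. The metrics in Theorem \ref{sharp} are of the type introduced in \cite{Br,BM,WZ}.

The upper bound in \cite{AOR} comes from the convexity of round balls, which is not available on a general manifold. We instead compare a concentrating solution with a single corrected bubble. Since the nonlinearity is convex, all other bubbles and all ends enter this comparison with one sign. As a result we need neither an analysis of isolated simple blow-up points nor a positive mass theorem.

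\section{Preliminaries}

Throughout, $P$ has order $2N$ and
\[
a=\frac{n-2N}{2},\qquad q=\frac{n+2N}{n-2N},\qquad c=\frac{\Gamma(n/2+N)}{\Gamma(n/2-N)}.
\]
By a \emph{solution} we mean a smooth function satisfying
\begin{equation}\label{eq}
Pu=cu^q,\qquad u>0\qquad\text{on }M\setminus\Lambda
\end{equation}
for a finite set $\Lambda$. We change the background metric freely, using $P_{\phi^{2/a}g}(u/\phi)=\phi^{-q}P_gu$. We write $A\lesssim B$ if $A\le CB$ with a uniform constant, and $A\asymp B$ if also $B\lesssim A$. We fix a smooth cutoff $\chi$ on $\R^n$, equal to $1$ on $\B_1$ and supported in $\B_2$.

\subsection{Bubbles and Delaunay metrics}

Every positive solution of $(-\Delta)^Nu=cu^q$ on $\R^n$ is obtained by translating and rescaling
\[
U(y)=\Big(\frac{2}{1+|y|^2}\Big)^a;
\]
see \cite{Lin,WX}. Put $D_0=y\cdot\nabla$ and $D_l=\partial_l$ for $1\le l\le n$, and let $Z_0=-(a+D_0)U$ and $Z_l=-D_lU$. An expansion in spherical harmonics shows that $Z_0,\dots,Z_n$ span the kernel of $L_U=(-\Delta)^N-cqU^{q-1}$ in $\dot H^N(\R^n)$. Note that $Z_0/U\to a>0$ at infinity. We fix $\Theta_0,\dots,\Theta_n\in C_c^\infty(\B_1)$ with $\int\Theta_lZ_m=\delta_{lm}$.

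On $\R^n\setminus\{0\}$ put $t=-\log|y|$ and $v=|y|^au$. The equation becomes $P_\cyl v=cv^q$ on $\R\times\Ss^{n-1}$. On spherical harmonics of degree $m$,
\begin{equation}\label{Pcyl}
P_\cyl=\prod_{l=0}^{N-1}\big(-\partial_t^2+(m+a+2l)^2\big).
\end{equation}
Let $\epsilon_n$ be the positive constant solution. The following classification is classical for $N=1$ and due to Frank and K\"onig \cite{FK} for $N=2$. In the form stated it is \cite[Theorems 1.1 and 1.2]{Ko}.

\begin{thm}[Frank and K\"onig; K\"onig]\label{delaunay}
There are even periodic solutions $v_\epsilon(t)$, $0<\epsilon\le\epsilon_n$, with $v_\epsilon(0)=\min v_\epsilon=\epsilon$, $|\dot v_\epsilon|\le av_\epsilon$ and $v_{\epsilon_n}\equiv\epsilon_n$, such that every positive solution on $\R^n\setminus\{0\}$ with a nonremovable singularity at $0$ corresponds to a translate of some $v_\epsilon$. For $\epsilon<\epsilon_n$ the family is $C^1$ in $\epsilon$, and the solutions of the linearized equation with subexponential growth are spanned by $\dot v_\epsilon$ and $\partial_\epsilon v_\epsilon$.
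\end{thm}

\subsection{The Green's function}

Under (G), the usual parametrix shows that $G\asymp\dist^{-2a}$, that $|\nabla G|\lesssim\dist^{-2a-1}$, and that $G$ is asymptotic to the Euclidean Green's function at the diagonal. As in \cite{JX}, we work with the integral form of \eqref{eq}.

\begin{lemma}\label{harnack}
A solution $u$ lies in $L^q(M)$ and satisfies $Pu=cu^q$ on $M$ in the sense of distributions. If \textup{(G)} holds, then $u=G*(cu^q)$, and:
\begin{itemize}
\item[(i)] the mean of $u$ over any ball is at most $C$ times its infimum over that ball;
\item[(ii)] if $u\le Kr^{-a}$ on a ball $\B_{2r}$ disjoint from $\Lambda$, then $r^j|\nabla^ju|\le C(K,j)\inf_{\B_r}u$ on $\B_r$ for all $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q'=q/(q-1)$ and $m=2Nq'$. Let $\eta$ be a standard cutoff that vanishes on $\B_s(\Lambda)$ and equals $1$ off $\B_{2s}(\Lambda)$. Since $m-2N=m/q$, H\"older's inequality gives
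\[
c\int u^q\eta^m=\int uP(\eta^m)\lesssim\Big(\int u^q\eta^m\Big)^{1/q}\big(1+s^{n/q'-2N}\big).
\]
As $n/q'>2N$, we get $u\in L^q$. The error made by cutting off a test function is then $O(s^{n/q'-2N})$, which tends to $0$.

Statement (i) holds for each function $G(\cdot,y)$, uniformly in $y$, and hence for $u$. For (ii), apply interior estimates to the linear equation $Pu=(cu^{q-1})u$, bound the mean of $u$ by (i), and bootstrap.
\end{proof}

The next lemma reduces Theorem \ref{main} to Theorem \ref{allorders}, because the inequality $R_g\ge0$ passes to limits.

\begin{lemma}\label{autoG}
Let $N=2$. If some $g\in\mathcal M_k$, $k\ge1$, has $R_g\geq 0$ and positive necksizes, then \textup{(G)} holds.
\end{lemma}

\begin{proof}
Hang and Yang \cite[Theorem 1.1]{HY} proved (G) under two assumptions: the Yamabe constant of $g_0$ is positive, and some smooth $\rho>0$ satisfies $P\rho>0$. If the Yamabe constant were not positive we could take $R_{g_0}\le0$. Then $u^{(n-2)/(n-4)}$ would be superharmonic and tend to infinity at $\Lambda$, against the strong maximum principle.

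To find $\rho$, let $\Pi$ be the projection onto $\ker P$. Let $\widetilde G$ be the generalized Green's function, which is bounded below. With $f=cu^q$ we have $\Pi f=0$, $\inf f>0$ and $u=\Pi u+\widetilde G*f$. Choose smooth $f_l$ with $\inf f\le f_l\le f$ and $f_l=f$ off $\B_{1/l}(\Lambda)$, and put $\rho_l=\Pi u+\widetilde G*f_l$. Then $P\rho_l=f_l-\Pi f_l>0$ for large $l$. If $x_l\to x$, Fatou's lemma gives $\liminf\rho_l(x_l)\ge(\Pi u+\widetilde G*f)(x)$. The right side is $u(x)>0$ if $x\notin\Lambda$, and is $+\infty$ if $x\in\Lambda$, because the necksize at $x$ is positive. So $\rho_l>0$ for large $l$.
\end{proof}

\section{Pohozaev invariants}

\subsection{The radial invariant}

The operator $P_\cyl$ is a polynomial in $\partial_t^2$ and $\Delta_\theta$. Integration by parts therefore produces a quadratic expression $\mathcal H(v)$ in $v$ and its derivatives such that
\begin{equation}\label{radial}
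\cP(v,t)=\int_{\{t\}\times\Ss^{n-1}}\Big(\mathcal H(v)+\frac{c\,v^{q+1}}{q+1}\Big)
\quad\text{satisfies}\quad
\frac{d\cP}{dt}=-\int_{\{t\}\times\Ss^{n-1}}(P_\cyl v-cv^q)\,\partial_tv .
\end{equation}
We write $\cP(\epsilon)$ for its constant value on $v_\epsilon$.

\begin{lemma}\label{monotone}
The function $\cP(\epsilon)$ is strictly monotone on $(0,\epsilon_n]$. In particular, $\cP(\epsilon_i)\to\cP(\epsilon)$ implies $\epsilon_i\to\epsilon$.
\end{lemma}

\begin{proof}
For $N=2$ this is the energy ordering of van den Berg \cite{vdB}, used in \cite{FK,AOR}. The following argument covers all $N$. The Wronskian form of the linearized ODE at $v_\epsilon$ is symplectic and invariant under the monodromy. So it is nondegenerate on the sum of the generalized eigenspaces whose eigenvalues have modulus one. For $\epsilon<\epsilon_n$ this sum is spanned by $\dot v_\epsilon$ and $\partial_\epsilon v_\epsilon$, and their Wronskian is a constant multiple of $\cP'(\epsilon)$. Hence $\cP'\ne0$ on $(0,\epsilon_n)$.

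As $\epsilon\to\epsilon_n$, the bound $|\dot v_\epsilon|\le av_\epsilon$ shows that $v_\epsilon$ subconverges to a solution with minimum $\epsilon_n$, which is the constant. So $\cP$ is continuous at $\epsilon_n$.
\end{proof}

\subsection{The quadratic form of a bubble}

Let $h$ be a field of trace-free symmetric matrices on $\R^n$. The metric $e^h$ has the Euclidean volume form, and we set
\[
I(h,w)=\frac12\int wP_{e^h}w-\frac{c}{q+1}\int|w|^{q+1}.
\]
With $\langle y\rangle=1+|y|$, define
\[
[h]=\sum_{j\le2N+1}\langle y\rangle^j|\nabla^jh|,\qquad
\|h\|_*=\big\|\langle y\rangle^{N-n}[h]\big\|_{L^2},\qquad
|w|_N=\sum_{j\le N}\langle y\rangle^{j-N}|\nabla^jw| .
\]
Then $|U|_N\lesssim\langle y\rangle^{N-n}$, and $\||w|_N\|_{L^2}\lesssim\|w\|_{\dot H^N}$ by Hardy's inequality. Each term of $\int wP_{e^h}w'$ contains $2N$ derivatives in total, and we may arrange that at most $N$ fall on each of $w$ and $w'$. Consequently, if $\sup[h]\le1$ and $1\le m\le3$,
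\begin{equation}\label{multi}
\Big|\partial_h^m\Big(\int wP_{e^h}w'\Big)[h_1,\dots,h_m]\Big|\lesssim\int[h_1]\cdots[h_m]\,|w|_N|w'|_N .
\end{equation}
Only $2N$ derivatives of each $h_j$ occur, so for $h_j=D_lh$ we may put $[h]$ on the right.

The number $I(h,w)$ is a combination of the total $Q$-curvature and the volume of the metric $w^{2/a}e^h$ on $\Ss^n$. The round metric $g_\Ss$, which corresponds to $(0,U)$, is a critical point. For smooth compactly supported $h$, use York's decomposition to write $h$ as a transverse-traceless tensor $h^\TT$ on $(\Ss^n,g_\Ss)$ plus the trace-free part of a Lie derivative $\mathcal L_Xg_\Ss$. Let $\psi_h$ be the variation of $w$ given by the trace part of $\mathcal L_Xg_\Ss$. Adding a conformal Killing field to $X$, we arrange that $\int\psi_h\Theta_l=0$ for all $l$.

The Hessian at $g_\Ss$ annihilates Lie derivatives. By symmetry it does not couple TT tensors to functions. Hence $L_U\psi_h=-\partial_h\partial_wI[h]$, and
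\begin{equation}\label{Qform}
\cQ(h,h'):=-\partial_h^2I[h,h']-\partial_h\partial_wI[h',\psi_h]=-\partial_h^2I[h^\TT,h'^{\TT}],
\end{equation}
with all derivatives taken at $(0,U)$. By \eqref{multi}, $|\cQ(h,h')|\lesssim\|h\|_*\|h'\|_*$. Thus $\cQ$ extends by continuity to polynomials of degree less than $a$.

\subsection{The sign of the Pohozaev form}

Let $\cV_d$ be the space of symmetric matrices $H$ of homogeneous polynomials of degree $d$ with $\tr H=0$ and $H(y)y=0$. For $H=\sum H_d$ with $H_d\in\cV_d$, the Pohozaev form is
\[
\cQ(H,D_0H)=\sum_{d,d'}\frac{d+d'}{2}\,\cQ(H_d,H_{d'}).
\]

\begin{prop}\label{sign}
\begin{itemize}
\item[(i)] If $n\le n_N$, the Pohozaev form is positive definite on $\bigoplus_{2\le d\le a/2}\cV_d$.
\item[(ii)] If $n>n_N$, it is positive definite on $\cV_2\oplus\cV_3$.
\item[(iii)] Let $N\le2$ and $n\ge30$, and let $\mathsf W\ne0$ be an algebraic Weyl tensor. There is a quadratic polynomial $f$ such that $H_{ij}=f(|y|^2)\mathsf W_{ikjl}y^ky^l$ satisfies $\cQ(H,D_0H)<0$.
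\end{itemize}
\end{prop}

\begin{proof}
For $N\ge3$, statement (i) is contained in \cite[Theorem 1.2]{GKW2}, which gives positivity on $\bigoplus_{2\le d<a}\cV_d$. The same paper shows that $\cQ$ is positive definite on TT tensors for all $n>2N$. The spaces $\cV_2$ and $\cV_3$ are $\cQ$-orthogonal by parity, and their nonzero elements have nonzero TT part by Step 3 below. This gives (ii). From now on $N\le2$.

\emph{Step 1: the Hessian.} Let $\cA=\nabla^*\nabla+2$ act on TT tensors of $\Ss^n$, and put
\[
\cY(h,h')=\langle h^\TT,\cA h'^{\TT}\rangle_{L^2},\qquad
\cW(h,h')=\langle h^\TT,\cA(\cA+n-2)h'^{\TT}\rangle_{L^2}.
\]
The double divergence of the linearized Weyl tensor $\Weyl'(h)$ is a constant multiple of $\cA(\cA+n-2)h^\TT$. Therefore
\begin{equation}\label{Weyl}
\cW(h,h)=C\int_{\Ss^n}|\Weyl'(h)|^2,\qquad C>0 .
\end{equation}
Along $g_\Ss e^{sh}$, with $h$ a TT tensor, the standard variation formulas give
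\[
\Ric^\circ=\tfrac s2\cA h+O(s^2),\qquad R-n(n-1)=O(s^2),\qquad \int\big(R-n(n-1)\big)=-\tfrac{s^2}{4}\cY(h,h)+O(s^3).
\]
So $\cQ$ is a positive multiple of $\cY$ when $N=1$. When $N=2$, \eqref{Qdef} shows that $\cQ(h,h)$ is a positive multiple of
\begin{equation}\label{Q4}
\|\cA h\|^2+\frac{(n+2)(n-2)^3}{8(n-1)}\cY=\cW+\kappa_n\cY,\qquad
\kappa_n=\frac{(n-2)(n-4)(n^2+2n-4)}{8(n-1)} .
\end{equation}
For (i) it suffices to treat $\cY$ and $\cW$ separately.

\emph{Step 2: the blocks.} In the rest of this proof $|y|=e^t$, so that $g_\Ss=\sech^2t\,(dt^2+d\theta^2)$. An element of $\cV_d$ is $e^{dt}Y$, where $Y$ is a trace-free symmetric tensor on $\Ss^{n-1}$. These tensors split into pairwise inequivalent irreducible representations of $O(n)$, indexed by $m\ge2$ (see \cite{RO}):
\begin{itemize}
\item[$T_m$:] TT tensors whose components are harmonic polynomials of degree $m$;
\item[$V_m$:] symmetrized gradients of divergence-free tangent fields whose components are harmonic polynomials of degree $m$;
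\item[$S_m$:] trace-free Hessians of spherical harmonics $S$ of degree $m$.
\end{itemize}
For $H\in\cV_d$, the objects $H$, $\operatorname{div}H$ and $\operatorname{div}\operatorname{div}H$ are polynomials of degrees $d$, $d-1$ and $d-2$. So the three types can occur in $\cV_d$ only if $d-m$, $d-m-1$ and $d-m-2$, respectively, are even and nonnegative. By Schur's lemma our forms split into blocks, one for each type, with rows indexed by $d$. In (i) we have $d\le6$, and the only possible blocks of size greater than one are
\[
T_2:\{2,4,6\}\text{ or }\{2,4\},\qquad T_3,V_2:\{3,5\},\qquad T_4,V_3,S_2:\{4,6\}.
\]

\emph{Step 3: the entries.} Put $\mu=m(m+n-2)$, $s=d+d'$ and $J_b(s)=\int_\R e^{st}\sech^bt\,dt$. Then
\begin{equation}\label{J}
\frac{J_b(s+2)}{J_b(s)}=\frac{b+s}{b-2-s},\qquad \frac{J_{b+2}(s)}{J_b(s)}=\frac{b^2-s^2}{b(b+1)} .
\end{equation}
For $h=f(t)Y$ of type $T_m$ or $V_m$, the first variation of $R$ vanishes. So $-\cY(h,h)/4$ is the second order term of $\int R$ along $g_\Ss e^{h}$. The slices $\{t=\text{const}\}$ keep their mean curvature, and their trace-free second fundamental form is $\frac12\cosh t\,f'Y$ to first order. In type $V_m$ their intrinsic variation is a Lie derivative. With $\|Y\|_{L^2}=1$, the Gauss equation gives
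\begin{equation}\label{YTV}
T_m:\quad\cY(d,d')=(dd'+\mu)J_{n-2}(s),\qquad\qquad V_m:\quad\cY(d,d')=dd'J_{n-2}(s).
\end{equation}
In type $T_m$ the tensor $f(t)Y$ is itself TT. The same computation shows that $\cA$ acts on it as $-\Delta$ acts on $f(t)S$, namely by $-\cosh^2t\,(\partial_t^2-(n-2)\tanh t\,\partial_t-\mu)$. Using \eqref{J} we obtain
\begin{equation}\label{WT}
T_m:\quad\cW(d,d')=\Big[(dd'+\mu)^2+2(n-2)dd'+\frac{\mu\,(s^2+(n-2)(n-4))}{n-3}\Big]J_{n-4}(s).
\end{equation}

In type $S_m$, work on the cylinder and add the Lie derivative along $\frac12(f'S\,\partial_t-f\nabla S)$. Up to a multiple of the metric, this turns $f\,(\nabla^2S)^\circ$ into $(f''-\frac{\mu}{n-1}f)S\,dt^2$. Since $d^2>m^2\ge\mu/(n-1)$, we may replace $e^{dt}Y$ on $\Ss^n$ by a nonzero multiple of $\Phi_d\,dz^2$, where
\[
z=\tanh t,\qquad\Phi_d=e^{dt}\cosh^2t\;S .
\]
The linearized Weyl tensor of $f(t)S\,dt^2$ on the cylinder has norm proportional to $|f\,(\nabla^2S)^\circ|$. So \eqref{Weyl} gives $\cW(\Phi\,dz^2,\Phi'dz^2)=\kappa\int_{\Ss^n}\Phi\Phi'$ for all $\Phi,\Phi'$ of the form $f(t)S$, with $\kappa>0$. Since $\nabla^2z=-zg_\Ss$, every TT tensor $T$ satisfies $(\cA T)(\nabla z,\nabla z)=-\Delta\big(T(\nabla z,\nabla z)\big)$. It follows that
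\begin{equation}\label{YS}
\cY(\Phi_d\,dz^2,\Phi_{d'}dz^2)=\kappa\int_{\Ss^n}\Phi_{d'}\,(-\Delta+n-2)^{-1}\Phi_d .
\end{equation}
In particular all diagonal entries of $\cY$, and hence of $\cW$, are positive.

\emph{Step 4: blocks of size two.} Let $\mathcal F$ be $\cY$ or $\cW$. The Pohozaev block of $\mathcal F$ is positive definite when
\[
\frac{\mathcal F(d,d')^2}{\mathcal F(d,d)\mathcal F(d',d')}<\frac{4dd'}{(d+d')^2},
\]
and the right side is at least $8/9$. By \eqref{Weyl} and homogeneity, every block of $\cW$ is $J_{n-4}(s)$ times a Gram matrix. By \eqref{YTV}, the blocks of $\cY$ of types $T$ and $V$ are $J_{n-2}(s)$ times a Gram matrix. In these cases $b\le27$ and $s\ge6$, so the left side is at most
\[
\frac{J_b(s)^2}{J_b(s-2)J_b(s+2)}=\frac{(b-2)^2-s^2}{b^2-s^2}\le\frac{589}{693}<\frac89 .
\]
For $\cY$ in type $S_2$, direct differentiation gives
\begin{align*}
(-\Delta+n-2)(e^{3t}\cosh t\,S)&=3(n-4)\Phi_4,\\
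(-\Delta+n-2)(e^{5t}\cosh t\,S)&=4(n-6)\Phi_6-(n+4)\Phi_4 .
\end{align*}
By \eqref{YS}, and \eqref{J} with $b=n-3$, the left side equals
\[
\frac{(n+4)(n-6)(n-14)}{(n^2-n-32)(n-12)}\le\frac{n-14}{n-12}\le\frac{15}{17}<\frac89 .
\]

\emph{Step 5: the block $T_2:\{2,4,6\}$.} Here $Y=\mathsf W_{ikjl}\theta^k\theta^l$ and $\mu=2n$. For $\cY$ we use the basis
\begin{equation}\label{basis}
e^{2t}Y,\qquad\frac{n-8}{n+4}\,e^{4t}Y,\qquad\frac{(n-8)(n-10)}{(n+4)(n+6)}\,e^{6t}Y .
\end{equation}
For $\cW$ we use the same basis with $n-8$ and $n-10$ replaced by $n-10$ and $n-12$. Divide the Pohozaev matrices by $\cY(2,2)$ and $\cW(2,2)$, respectively. By \eqref{J}--\eqref{WT}, both take the form
\[
\begin{pmatrix}2&3&4\\3&m_1&m_2\\4&m_2&m_3\end{pmatrix}.
\]
For $\cY$ the entries are
\[
m_1=\frac{4(n^2-64)}{(n+4)(n-10)},\quad m_2=\frac{5(n+12)(n-8)}{(n+4)(n-12)},\quad
m_3=\frac{6(n+18)(n^2-64)(n-10)}{(n+4)(n+6)(n-12)(n-14)},
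\]
and for $\cW$ they are
\begin{gather*}
m_1=\frac{4(n^2+8n-24)(n-10)}{(n-2)(n+4)(n-12)},\qquad m_2=\frac{5(n^2+14n-40)(n-10)}{(n-2)(n+4)(n-14)},\\
m_3=\frac{(6n^3+192n^2+808n-3456)(n-10)(n-12)}{(n-2)(n+4)(n+6)(n-14)(n-16)} .
\end{gather*}
The matrix is positive definite when $m_1>\frac92$ and $(m_1-\frac92)(m_3-8)>(m_2-6)^2$. In (i) this block occurs only for $26\le n\le29$ when $N=1$, and for $n=28,29$ when $N=2$. The following rounded values complete the proof of (i).
\[
\begin{array}{c|cccc|cc}
&\cY,\ 26&\cY,\ 27&\cY,\ 28&\cY,\ 29&\cW,\ 28&\cW,\ 29\\\hline
m_1-\frac92&0.60000&0.54744&0.50000&0.45694&0.82212&0.76335\\
m_2-6&2.14286&1.96774&1.81250&1.67380&2.77747&2.57950\\
m_3-8&8.02857&7.30115&6.67700&6.13519&10.2657&9.41034
\end{array}
\]
In the closest case, $\cY$ with $n=29$, the exact values are $\frac{191}{418}$, $\frac{313}{187}$ and $\frac{28682}{4675}$.

For (iii), let $H$ have coordinates $(21,-22,6)$ in the basis \eqref{basis}. Its coordinates in the second basis are $(21,-22\frac{n-8}{n-10},6\frac{n-8}{n-12})$. Let $y_n$ and $w_n$ be the values of the two normalized forms on $H$. Each is a rational function of $n$, equal to $-50$ at infinity, with simple poles and the following residues.
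\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
\text{pole}&-6&-4&2&10&12&14&16\\\hline
y_n&-\frac{8064}{5}&\frac{15720}{7}&0&\frac{34848}{7}&-9720&\frac{25344}{5}&0\\
w_n&-\frac{131712}{55}&\frac{25880}{7}&-\frac{6456}{35}&-\frac{76560}{7}&\frac{225528}{5}&-\frac{286528}{5}&\frac{1797120}{77}
\end{array}
\]
Drop the pole at $2$, round the other residues up to integers, and regroup. This gives
\begin{align*}
y_n\le{}&-50+\frac{634}{n+4}+\frac{3224}{(n+4)(n+6)}+\frac{119}{n-10}+\frac{209}{n-14}+\frac{38880}{(n-10)(n-12)(n-14)},\\
w_n\le{}&-50+\frac{1304}{n+4}+\frac{4788}{(n+4)(n+6)}+\frac{48}{n-12}+\frac{156}{n-16}\\
&+\frac{97976}{(n-12)(n-14)(n-16)}+\frac{524976}{(n-10)(n-12)(n-14)(n-16)} .
\end{align*}
The right sides decrease with $n$. Evaluating them at $30$ gives $y_n<-2.9$ and $w_n<37$ for all $n\ge30$. This settles $N=1$. For $N=2$, by \eqref{Q4} the sign of $\cQ(H,D_0H)$ is that of $y_n+\vartheta_nw_n$, where
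\[
0<\vartheta_n=\frac{\cW(2,2)}{\kappa_n\cY(2,2)}=\frac{24(n-1)}{(n-8)(n^2+2n-4)}<0.034 .
\]
Hence it is negative.
\end{proof}

\section{Proof of the compactness theorem}

In this section we assume (G). We first construct a corrected bubble. We use it to show that a lower bound for a solution forces an upper bound. The radial invariant then carries the lower bound outward from the punctures.

\subsection{A corrected bubble}\label{corr}

Consider sequences of numbers $\lambda_i\to0$ and of metrics $g_i=\phi_i^{2/a}g_0$, with $\log\phi_i$ bounded in every $C^j$. Suppose that in charts $\{|x|<2r_*\}$ of a fixed radius,
\[
g_i=\exp h_i,\qquad\tr h_i=0,\qquad h_i(0)\to0,\qquad h_i\text{ is bounded in every }C^j .
\]
We work on $(M,\lambda_i^{-2}g_i)$, with coordinates $y=x/\lambda_i$, and usually omit the index $i$. The symbols $P$ and $G$ now refer to this metric, and local convergence refers to the variable $y\in\R^n$. Let $o$ be the center of the chart and let $\varrho=1+\dist(\cdot,o)$. Extend $U$ by a constant outside $\{|x|\le r_*\}$, so that it is continuous and $U\asymp\varrho^{-2a}$. The bounds on $G$ are uniform in $i$, and they give
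\begin{equation}\label{conv}
G*\varrho^{-b}\lesssim\varrho^{2N-b}\quad(2N<b<n),\qquad\qquad G*\varrho^{-b}\asymp\varrho^{-2a}\quad(b>n).
\end{equation}

\begin{lemma}\label{linear}
Let $\gamma\in\{0,2a\}$. Suppose that $|V|\lesssim\varrho^{-4N}$ and that $V\to cqU^{q-1}$ locally uniformly. For large $i$, whenever $|f|\le\varrho^{-\gamma-4N}$ and $|b|\le1$, the problem
\[
(P-V)\psi=f+\sum_l\beta_l\Theta_l,\qquad\int\psi\,\Theta_l=b_l\quad(0\le l\le n)
\]
has a unique solution $(\psi,\beta)$, and $\sup\varrho^\gamma|\psi|+|\beta|\le C$. If in addition $b\to0$ and $f\to0$ locally uniformly, then $\sup\varrho^\gamma|\psi|+|\beta|\to0$.
\end{lemma}

\begin{proof}
The problem has index zero. So all the claims follow if we exclude a sequence with $\sup\varrho^\gamma|\psi|+|\beta|=1$, $|f|\lesssim\varrho^{-\gamma-4N}$, $b\to0$ and $f\to0$ locally uniformly.

Write $\psi=G*(V\psi+f+\sum\beta_l\Theta_l)$. By \eqref{conv}, the region $\{\varrho>T\}$ contributes $O(T^{-1}\varrho^{-\gamma})$. A subsequence therefore converges locally to a bounded solution $\psi_\infty$ of the Euclidean integral equation with $f=0$. Iterating \eqref{conv} gives $|\psi_\infty|\lesssim U$, so $\psi_\infty\in\dot H^N$. Testing with $Z_l$ shows that $\beta\to0$. Then $\psi_\infty\in\ker L_U$ and $\int\psi_\infty\Theta_l=0$, so $\psi_\infty=0$. Now the region $\{\varrho\le T\}$ contributes $o(\varrho^{-\gamma})$ for each fixed $T$, which contradicts the normalization.
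\end{proof}

\begin{lemma}\label{WZ}
For large $i$ there are a function $W\asymp U$ and numbers $\alpha_l$ such that $W\to U$ locally and
\begin{equation}\label{Weq}
PW-cW^q=\sum_l\alpha_l\Theta_l,\qquad\int(W-U)\Theta_l=0 .
\end{equation}
With $V=cqW^{q-1}$, there is also a function $Z$ such that
\[
(P-V)Z\in\operatorname{span}\{\Theta_l\},\qquad\int Z\Theta_l=\delta_{0l},\qquad|Z|\lesssim U,
\]
and $Z\ge C^{-1}U$ on $\{\varrho\ge T\}$ for some $C$ and $T$ independent of $i$.
\end{lemma}

\begin{proof}
The function $\widehat U=G*(cU^q)$ satisfies $\widehat U\asymp U$ and converges locally to $U$. For $W=\widehat U+\psi$, the equation in \eqref{Weq} reads
\[
(P-cq\widehat U^{q-1})\psi=c(\widehat U^q-U^q)+c\big[(\widehat U+\psi)^q-\widehat U^q-q\widehat U^{q-1}\psi\big]+\sum\alpha_l\Theta_l ,
\]
with $\int\psi\Theta_l=\int(U-\widehat U)\Theta_l$. Lemma \ref{linear} with $\gamma=2a$ and the contraction principle give a solution with $\sup|\psi|/U\to0$. It is unique in a small ball and depends continuously on the data.

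Lemma \ref{linear} also provides $Z$, and its proof shows that $Z\to Z_0$ locally. Thus $F=PZ$ is $O(\varrho^{-n-2N})$ and converges locally to $(-\Delta)^NZ_0$. The bounds on $G$ and $\nabla G$ give
\[
Z=G(\cdot,o)\int F+O(\varrho^{-2a-1}).
\]
Finally $\int F\to\int(-\Delta)^NZ_0$, which is positive because $Z_0/U\to a$ at infinity.
\end{proof}

\begin{lemma}\label{poho}
Let $R=\lambda^{-3/5}$ and $h(y)=\chi(y/2R)\,h_i(\lambda y)$. Then
\[
\alpha_l=-\cQ(h,D_lh)+o\big(\|h\|_*^2+\lambda^a\big),\qquad0\le l\le n .
\]
\end{lemma}

\begin{proof}
Since $\lambda R\to0$ we have $\sup[h]\to0$. Also $R^{-a}=o(\lambda^{a/2})$. Interior estimates give $|\nabla^jW|\lesssim\varrho^{-2a-j}$. So $w=\chi(y/R)W$ tends to $U$ in $\dot H^N(\R^n)$, and
\[
P_{e^h}w-cw^q=\sum\alpha_l\Theta_l+e,
\]
where $e=O(R^{-n})$ is supported in $\{R\le|y|\le2R\}$. In particular $\|e\|_{\dot H^{-N}}\lesssim R^{-a}$.

Put $\psi=w-U$. By \eqref{multi},
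\[
L_U\psi=-\partial_h\partial_wI[h]+\sum\alpha_l\Theta_l+e+o\big(\|h\|_*+\|\psi\|_{\dot H^N}\big)\quad\text{in }\dot H^{-N}.
\]
The operator $L_U$ is an isomorphism from $\{\psi\in\dot H^N:\int\psi\Theta_l=0\}$ to $\dot H^{-N}/\operatorname{span}\{\Theta_l\}$. We conclude that
\begin{equation}\label{psi}
\|\psi-\psi_h\|_{\dot H^N}=o\big(\|h\|_*+\lambda^{a/2}\big).
\end{equation}

The functional $I$ is unchanged when $(h,w)$ is replaced by $(h(e^s\cdot),e^{as}w(e^s\cdot))$. Differentiating in $s$ gives
\[
\partial_wI(h,w)[-(a+D_0)w]=\partial_hI(h,w)[D_0h].
\]
The left side is $\alpha_0+o(|\alpha|)+O(R^{-2a})$. Expand the right side about the critical point $(0,U)$. By \eqref{multi} it equals
\[
\partial_h^2I[h,D_0h]+\partial_h\partial_wI[D_0h,\psi]+O\big(\sup[h]\,(\|h\|_*^2+\|\psi\|_{\dot H^N}^2)\big).
\]
By \eqref{psi} and \eqref{Qform}, this is $-\cQ(h,D_0h)+o(\|h\|_*^2+\lambda^a)$. Translation invariance gives the same relation for $l\ge1$. Together these relations show that $|\alpha|\lesssim\|h\|_*^2+\lambda^a$, so the terms $o(|\alpha|)$ can be absorbed.
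\end{proof}

\subsection{\emph{A priori} bounds}

Let $r_0\le1$ be small compared with the injectivity radius of $g_0$.

\begin{prop}\label{upper}
Assume $n\le n_N$, \textup{(b)} or \textup{(c)}. For each $\delta>0$ there is $K=K(\delta,g_0)$ with the following property. If $u$ is a solution, $r\le r_0$, the ball $\B_{2r}(x)$ is disjoint from $\Lambda$, and $u\ge\delta r^{-a}$ on $\B_{2r}(x)$, then $u\le Kr^{-a}$ on $\B_r(x)$.
\end{prop}

\begin{proof}
\emph{Step 1: blow-up.} Suppose the statement fails for solutions $u_i$ on balls $\B_{2r_i}(\bar x_i)$. Let $x_i$ maximize
\[
\big(\tfrac32r_i-\dist(x,\bar x_i)\big)^au_i(x)
\]
over $\B_{3r_i/2}(\bar x_i)$, and define $\lambda_i$ by $u_i(x_i)=(2/\lambda_i)^a$. Then $\lambda_i/r_i\to0$.

In case (b), take a flat conformal metric near $x_i$, so that $h_i=0$. Otherwise take conformal normal coordinates at $x_i$ \cite{LP}, and make a further conformal change so that the determinant of the metric is exactly $1$. Let $d_*=\lfloor a/2\rfloor$. In either case we may assume $\phi_i(x_i)=1$ and
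\[
h_i=\sum_{2\le d\le d_*}H_{i,d}+O(|x|^{d_*+1}),\qquad H_{i,d}\in\cV_d,
\]
with uniform bounds on all derivatives.

By Lemma \ref{harnack}(ii) and the classification of entire solutions, the rescaled solutions converge to $U$ in $C^\infty_{\rm loc}$. By the inverse function theorem we can move the center by $o(\lambda_i)$, and multiply $\lambda_i$ by $1+o(1)$, so that $\int(u-U)\Theta_l=0$ for all $l$. We are now in the setting of Section \ref{corr}.

\emph{Step 2: an upper bound for $\alpha_0$.} Let $H=\sum_d\lambda^dH_{i,d}$. Choose $b$ with $a/2<b<\min\{a,d_*+1\}$. On the support of $h$, the Taylor remainder contributes $O((\lambda\langle y\rangle)^b)$ to $[h]$, and hence $O(\lambda^b)$ to $\|h\|_*$. The cutoff and the shift of center change $H$ by $o(\|H\|_*)$. Therefore $\|h-H\|_*=o(\|H\|_*+\lambda^{a/2})$.

We claim that $\cQ(H,D_0H)\gtrsim\|H\|_*^2$. If $n\le n_N$ this is Proposition \ref{sign}(i). In case (b) we have $H=0$. In case (c) with $n>n_N$ we have $|H_{i,2}|+|H_{i,3}|\gtrsim1$. The terms of degree at least $4$ are then $O(\lambda^4)=o(\|H\|_*)$, and Proposition \ref{sign}(ii) applies. Lemma \ref{poho} now gives
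\begin{equation}\label{alphaup}
\alpha_0\le o(\lambda^a).
\end{equation}

\emph{Step 3: a lower bound for $\alpha_0$.} Put $\varphi=u-W$ and
\[
E=c\big(u^q-W^q-qW^{q-1}\varphi\big),\qquad A=\int_MEU .
\]
Then $E\ge0$ by convexity, and $E\in L^1$ by Lemma \ref{harnack}. On all of $M$,
\begin{equation}\label{phieq}
(P-V)\varphi=E-\sum\alpha_l\Theta_l,\qquad\int\varphi\,\Theta_l=0 .
\end{equation}
By the Green representation and Fubini's theorem, we may test \eqref{phieq} with any function given by Lemma \ref{linear}.

First take $\gamma=2a$, $b=0$ and $f=\varrho^{-2a-4N}\operatorname{sign}\varphi$. This gives
\[
\int\varrho^{-2a-4N}|\varphi|=\int E\psi\lesssim A .
\]
On $\{\varrho\le T\}$ we have $\varphi\to0$ uniformly, and so $E=o(|\varphi|)$. It follows that $\int_{\{\varrho\le T\}}EU=o(A)$. Next test with $Z$. By Lemma \ref{WZ},
\[
\alpha_0=\int EZ\ge C^{-1}\int_{\{\varrho\ge T\}}EU-o(A)\gtrsim A .
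\]

Let $L=r_i/\lambda_i\to\infty$. The annulus $\B_{r_i/2}(x_i)\setminus\B_{r_i/4}(x_i)$ has rescaled volume $\asymp L^n$. On it $u\gtrsim L^{-a}$, while $W\asymp U\asymp L^{-2a}$. So $E\gtrsim L^{-aq}$ there, and
\[
\alpha_0\gtrsim A\gtrsim L^{n-aq-2a}=L^{-a}\ge\lambda^a .
\]
This contradicts \eqref{alphaup}.
\end{proof}

\subsection{Sequential compactness}

We keep the hypotheses of Proposition \ref{upper} and take $r_0\le\delta_1/8$. Let $u$ define an element of $\Omega_{\delta_1,\delta_2}$. Near a puncture $p_j$ use geodesic polar coordinates $(r,\theta)$ of $g_0$, and put $t=-\log r$ and $v=r^au$.

\begin{lemma}\label{end}
Suppose that $v\ge\delta_2/2$ for $r\le r_1$, where $r_1\le r_0$. Then $\epsilon_j\le\epsilon_n$ and
\[
|\cP(v,t)-\cP(\epsilon_j)|\le Ce^{-t}\qquad\text{for }t\ge-\log r_1,
\]
with $C$ independent of $u$ and $r_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{harnack}(i), $v\gtrsim1$ for $r\le4r_1$. Proposition \ref{upper} and Lemma \ref{harnack}(ii) then bound $v$ and all its derivatives for $r\le r_1$. The metric $r^{-2}g_0$ differs from the product metric by $O(e^{-t})$, with all derivatives. So $P_\cyl v-cv^q=O(e^{-t})$. By \eqref{radial}, $\cP(v,t)$ converges at the rate $e^{-t}$ to a limit $\cP_\infty$.

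If $t_l\to\infty$, then $v(t_l+\cdot)$ subconverges to a solution on the whole cylinder that is bounded away from zero. By Theorem \ref{delaunay} the limit is a translate of some $v_\epsilon$, and $\cP(\epsilon)=\cP_\infty$. By Lemma \ref{monotone}, $\epsilon$ does not depend on the sequence. Hence $\epsilon=\liminf v=\epsilon_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of compactness in Theorem \ref{allorders}]
By Lemma \ref{autoG} we may assume (G). Take a sequence in $\Omega_{\delta_1,\delta_2}$ with conformal factors $u_i$, punctures $p_j^i$ and necksizes $\epsilon_j^i$. Fix $j$. Let $r_i\in(0,r_0]$ be maximal such that $v_i\ge\delta_2/2$ for $r\le r_i$. We claim that $r_i$ is bounded away from $0$.

Suppose that $r_i\to0$ along a subsequence. Then the minimum of $v_i$ on $\{r=r_i\}$ equals $\delta_2/2$. By Lemma \ref{harnack}(i), the functions $r_i^au_i(r_i\,\cdot)$ are bounded below on compact subsets of $\R^n\setminus\{0\}$. By Proposition \ref{upper} they are also bounded above. A subsequence converges smoothly to a Euclidean solution that is singular at $0$. It corresponds to a translate of some $v_\epsilon$, with $\epsilon\le\delta_2/2$. Lemma \ref{end} at $t=-\log r_i$ gives $\cP(\epsilon_j^i)\to\cP(\epsilon)$. So $\epsilon_j^i\to\epsilon$ by Lemma \ref{monotone}, which contradicts $\epsilon_j^i\ge\delta_2$.

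The claim and Lemma \ref{harnack}(i) give the lower bound in \eqref{twosided}, and Proposition \ref{upper} gives the upper bound. By Lemma \ref{harnack}(ii), along a subsequence $p_j^i\to p_j$ and $u_i$ converges in $C^\infty_{\rm loc}(M\setminus\{p_1,\dots,p_k\})$ to a solution $u$. The limit satisfies \eqref{twosided}, so its metric is complete.

Let $\epsilon_j$ be the necksizes of the limit. The proof of Lemma \ref{end} applies to $u$ as well. Since $\cP(v_i,t)\to\cP(v,t)$ for each fixed large $t$, we get $\limsup_i|\cP(\epsilon_j^i)-\cP(\epsilon_j)|\le2Ce^{-t}$. Letting $t\to\infty$ and using Lemma \ref{monotone}, we find $\epsilon_j^i\to\epsilon_j$. In particular $\epsilon_j\ge\delta_2$, and the limit lies in $\Omega_{\delta_1,\delta_2}$.
\end{proof}

\section{Proof of the noncompactness theorem}

In this section $N\le2$ and $n\ge30$. Thus $a\ge13$, $q<2$ and $n>4N$. We attach a bubble to a nearly cylindrical metric at a stable critical point of $\cQ$.

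\subsection{A stable critical point}

Let $\mathsf W$ be the algebraic curvature tensor that is diagonal in the basis $e_i\wedge e_j$, with entry $1$ if $i-j\equiv\pm1\pmod n$, entry $-1$ if $i-j\equiv\pm2\pmod n$, and entry $0$ otherwise. Its Ricci tensor vanishes. It is invariant under the group $\Gamma$ generated by sign changes and cyclic shifts of the coordinates. Let $H$ be given by Proposition \ref{sign}(iii), and put
\[
F(\xi,s)=\cQ\big(H(\xi+e^s\cdot),H(\xi+e^s\cdot)\big),\qquad(\xi,s)\in\R^n\times\R .
\]
The function $\partial_sF(0,s)$ is a polynomial in $e^s$. It is negative at $s=0$ and positive for large $s$. After dilating $H$, we may assume that it changes sign from negative to positive at $s=0$.

\begin{lemma}\label{stable}
There are $\eta,\eta'>0$ such that, on the set $\mathcal D=\{|\xi|\le\eta',\ |s|\le\eta\}$, we have $\pm\partial_sF>0$ where $s=\pm\eta$, and $\xi\cdot\nabla_\xi F<0$ where $|\xi|=\eta'$.
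\end{lemma}

\begin{proof}
By $\Gamma$-invariance, $\nabla_\xi F(0,s)=0$ and $\nabla_\xi^2F(0,s)$ is a multiple of the identity. So it suffices to prove $\Delta_\xi F(0,0)<0$. Regard $\zeta=(\xi,s)$ as a point of hyperbolic space, with Laplacian $\Delta_\zeta=e^{2s}\Delta_\xi+\partial_s^2-n\partial_s$. At the origin $\partial_sF=0$ and $\partial_s^2F\ge0$. It is therefore enough to show that $\Delta_\zeta F<0$ there.

The number $F(\zeta)$ is $\cQ(H,H)$ computed with respect to the round metric $e^{2\omega_\zeta}g_\Ss$ of the bubble with center $\xi$ and scale $e^s$. Here $H$ is viewed as a field of endomorphisms. The function $e^{\omega_\zeta}$ is the Poisson kernel, so $\Delta_\zeta e^{b\omega}=b(b-n)e^{b\omega}$ and $\Delta_\zeta\omega=-n$. At $\zeta=0$ the first derivatives of $\omega$ in $\zeta$ are the coordinate functions $z_0,\dots,z_n$ of $\Ss^n$.

By \eqref{Weyl}, $\cW$ is a multiple of $\int e^{(n-4)\omega}|\Weyl'(H)|^2$. Hence $\Delta_\zeta\cW=-4(n-4)\cW\le0$.

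The rough Laplacian of a round sphere preserves TT tensors. It follows that
\[
\cY(\zeta)\le\mathcal U(\zeta):=\int_{\Ss^n}\Big(e^{(n-2)\omega}\sum_k\big|\nabla_kH+[d\omega\wedge e_k,H]\big|^2+2e^{n\omega}|H|^2\Big),
\]
where $e_k$ is an orthonormal frame and the commutator is the change of connection. Equality holds at $\zeta=0$, where $H$ is TT. We have $\sum z_l\,dz_l=0$ and $\sum dz_l^2=g_\Ss$, and also $\sum_{k,m}|[e_m\wedge e_k,H]|^2=4n|H|^2$. So at $\zeta=0$,
\[
\Delta_\zeta\cY\le\Delta_\zeta\,\mathcal U=-2(n-2)\|\nabla H\|_{L^2}^2+8n\|H\|_{L^2}^2 .
\]
This is negative, because $\|\nabla H\|_{L^2}^2\ge2n\|H\|_{L^2}^2$ for TT tensors on $\Ss^n$ \cite{RO}. Step 1 of Proposition \ref{sign} now gives $\Delta_\zeta F<0$.
\end{proof}

\subsection{The background metric}

Let $g_*$ be a metric conformal to the round one that is Euclidean in a chart $\{|x|<1\}$ whose closure avoids $\Lambda$. Put
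\[
x_j=2^{-j}e_1,\qquad\lambda_j=2^{-j^2},\qquad\nu_j=\lambda_j^{25/4},\qquad
\bar h(x)=\sum_{j\ge j_0}\nu_j\,\chi\big(2^{j+3}(x-x_j)\big)\,H\Big(\frac{x-x_j}{\lambda_j}\Big).
\]
The terms have disjoint supports. Since $H$ has degree at most $6$, the $C^m$ norm of the $j$-th term is $O(\lambda_j^{1/4}2^{jm})$. So $\bar h$ is smooth, and it tends to $0$ in $C^\infty$ as $j_0\to\infty$.

Let $g_0$ equal $e^{\bar h}$ in the chart and $g_*$ elsewhere. It is conformal to a metric close to the round one, so it satisfies (G); for $N=2$ we use \cite{HY}. The conformal factor that turns $g_*$ into the product metric on $\Ss^n\setminus\Lambda=\R\times\Ss^{n-1}$ turns $g_0$ into a metric $\hat g$. This metric is close to the product metric, and equal to it outside a compact set.

For $\zeta=(\xi,s)\in\mathcal D$ and large $j$, let $W$ be the corrected bubble of $g_0$ with center $x_j+\lambda_j\xi$ and scale $\lambda=\lambda_je^s$. In Lemma \ref{poho} we then have $h=\nu_j\chi(y/2R)H(\xi+e^sy)$. Moreover $\lambda^a=o(\nu_j^2)$, because $a\ge13$. Thus, uniformly on $\mathcal D$,
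\begin{equation}\label{alphaF}
(\alpha_0,\dots,\alpha_n)=-\tfrac12\nu_j^2\,\big(\partial_sF,\ e^s\nabla_\xi F\big)+o(\nu_j^2).
\end{equation}

\subsection{The ends}

Let $L=P_\cyl-cq\epsilon_n^{q-1}$. We have $cq\epsilon_n^{q-1}=\prod_l(a+2l)(a+2l+2)$, and $(a+2l+1)^2>(a+2l)(a+2l+2)$. By \eqref{Pcyl}, the symbol of $L$ is therefore positive on all modes $m\ge1$. On the mode $m=0$ it has exactly one pair of real zeros $\pm\omega_0$, and they are simple.

Fix $\sigma>n$ and a small $\delta>0$, and let
\[
\mathfrak X=(\cosh t)^{-\delta}W^{2N,\sigma}(\R\times\Ss^{n-1}),\qquad\mathfrak Y=(\cosh t)^{-\delta}L^\sigma(\R\times\Ss^{n-1}).
\]
Let $\chi_+(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For $b\in\R^2$ put $\ell_b=b_1\cos\omega_0t+b_2\sin\omega_0t$. Then
\[
\mathbb L:\mathfrak X\times\R^2\to\mathfrak Y,\qquad\mathbb L(w,b)=L(w+\chi_+\ell_b)
\]
is an isomorphism. On the modes $m\ge1$ this is the standard theory of translation invariant operators \cite{LM}. On the mode $m=0$ we integrate the oscillatory factor of $L$ from $t=-\infty$. The variable $b$ plays the role of the deficiency space of \cite{MPU}.

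By Lyapunov's center theorem, the center manifold of the Delaunay ODE at $\epsilon_n$ consists of periodic solutions $v^b$, for small $b\in\R^2$. They depend continuously on $b$ and satisfy $\|v^b-\epsilon_n\|_{C^{2N}(\R)}\lesssim|b|$. On bounded intervals, $v^b=\epsilon_n+\ell_b+O(|b|^2)$. For $\|w\|_{\mathfrak X}+|b|\le\tau$, put
\[
v=\epsilon_n+\chi_+(v^b-\epsilon_n)+w,\qquad\mathcal N(w,b)=P_{\hat g}v-cv^q-\mathbb L(w,b).
\]
Outside a fixed compact set $\mathcal N=O((|b|+|w|)|w|)$, because $\epsilon_n$ and $v^b$ are exact solutions. Hence
\[
\|\mathcal N\|_{\mathfrak Y}\lesssim\tau^2+\|\bar h\|_{C^{2N}} .
\]
We fix $\tau$ small and then $j_0$ large, so that $v\ge\epsilon_n/2$ and $\|\mathbb L^{-1}\mathcal N\|\le\tau/2$.

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{sharp}, for $N=1$ and $N=2$]
We pass between $g_0$, its rescalings and $\hat g$ by conformal covariance. Let $\chi_0$ be a cutoff with compact support in $\Ss^n\setminus\Lambda$ that equals $1$ on the chart, and let $V=cqW^{q-1}$. Given $(w,b,\zeta)$, use Lemma \ref{linear} with $\gamma=0$ to solve
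\[
(P-V)\psi=\chi_0Vv+\sum\beta_l\Theta_l,\qquad\int\psi\Theta_l=0 .
\]
In the rescaled metric $\chi_0v=O(\lambda^a)$. So $|\beta|\lesssim\lambda^a$, and $|\psi|\lesssim\lambda^a\varrho^{-2N}$ by \eqref{conv}. In the metric $g_0$ this reads $|\psi|\lesssim\varrho^{-2N}$, while $W\asymp\lambda^{-a}\varrho^{-2a}$. It follows that, for large $j$, the function
\[
u=W+\psi+v
\]
is at least $v/2$. It satisfies $Pu-cu^q=\sum(\alpha_l+\beta_l)\Theta_l$ provided that $P_{\hat g}v-cv^q=\mathcal R$, where
\[
\mathcal R=c\big[u^q-W^q-qW^{q-1}(\psi+v)-v^q\big]+(1-\chi_0)Vv .
\]

Since $q<2$, the bracket is $O(|\psi+v|^q+v^q)$. So $\mathcal R$ is uniformly bounded. It tends to zero locally uniformly away from the point $x=0$ as $j\to\infty$. On the ends it is $O(\lambda^{2N}e^{-2N|t|})$. Therefore $\|\mathcal R\|_{\mathfrak Y}\to0$, uniformly in $(w,b,\zeta)$.

Write $\nu_j^{-2}(\alpha+\beta)=(\mathsf m_0,\mathsf m')\in\R\times\R^n$, and let $\pi$ be the nearest point projection onto $\mathcal D$. For large $j$, the map
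\[
(w,b,\xi,s)\longmapsto\big(\mathbb L^{-1}(\mathcal R-\mathcal N),\ \pi(\xi-\mathsf m',\,s+\mathsf m_0)\big)
\]
sends $\{\|w\|_{\mathfrak X}+|b|\le\tau\}\times\mathcal D$ to itself. This set is convex, and it is compact and metrizable in the weak topology. The map is weakly continuous, because weak convergence of $w$ implies locally uniform convergence and the derivatives of $w$ enter linearly. By the Schauder--Tychonoff theorem it has a fixed point.

At the fixed point, $(-\mathsf m',\mathsf m_0)$ lies in the outward normal cone of $\mathcal D$ at $\zeta$. By \eqref{alphaF}, the bound $\beta=o(\nu_j^2)$ and Lemma \ref{stable}, this vector points strictly inward on each face of $\mathcal D$. So $\zeta$ is an interior point and $\alpha+\beta=0$.

We have obtained positive solutions $u_j$ on $\Ss^n\setminus\Lambda$, which are smooth by elliptic regularity. The terms $W$ and $\psi$ decay along the ends, so both necksizes are at least $\epsilon_n/2$ and the metrics are complete. Moreover $u_j(x_j)\asymp\lambda_j^{-a}\to\infty$.

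It remains to check that the scalar curvature is nonnegative when $N=2$. We use the continuity argument of Gursky and Malchiodi \cite{GM}. For $\vartheta\in[0,1]$ consider the metrics
\[
\big((1-\vartheta)\epsilon_n+\vartheta u_j\big)^{\frac{4}{n-4}}\hat g .
\]
They have $Q>0$, because $P_{\hat g}\epsilon_n>0$ and $P_{\hat g}u_j>0$. For large $|t|$ their conformal factors are $O(\tau)$-close to $\epsilon_n$ in $C^2$. As $\tau$ is small, $J>0$ outside a compact set that does not depend on $\vartheta$. For $\vartheta=0$ we have $J>0$ everywhere. If $J$ vanished somewhere for a first value of $\vartheta$, that point would be a minimum of $J$, and \eqref{Qdef} would give $Q\le0$ there. Hence $J>0$ for $\vartheta=1$.
\end{proof}

\end{document}
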